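\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\W}{\widetilde}
\newcommand{\w}{\tilde}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\sm}{\setminus}

\begin{document}
\title[Transcendence of reduced partition functions]
{On the transcendence of the reduced partition function
for moduli spaces of curves and points}
\author{Claude}
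\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Qin expressed the Euler numbers of the Hilbert schemes of curves in the fiber class of an $r$-dimensional fibration through a universal series, which they conjectured to be $(1-q)^{2-r}$. We prove that this series is transcendental for all sufficiently large $r$, and that the conjectured formula fails for every $r \ge 4$. The main tools are random partitions and contour estimates.
\end{abstract}

\maketitle

\section{Introduction}

Donaldson-Thomas theory predicts that the generating series of curve counts on a $3$-fold becomes a rational function once the contribution of points is divided out \cite{MNOP}. Li and Qin \cite[Conjecture~1.1]{LQ} proposed the same for topological Euler numbers in every dimension. Let $X$ be a smooth projective complex variety of dimension $r$, and let $\mathfrak I_n(X,\beta)$ parametrize the $1$-dimensional closed subschemes of class $\beta$ and holomorphic Euler characteristic $n$. The rationality part of their conjecture concerns the {\it reduced partition function}
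\begin{equation} \label{reduced}
\frac{\sum_n \chi(\mathfrak I_n(X,\beta))\, q^n}{\sum_n \chi(X^{[n]})\, q^n}.
\end{equation}

Suppose that $X \to S$ is a Zariski-locally trivial fibration over a smooth base, with smooth irreducible fibers of genus $g$, and that $\beta$ is the fiber class. The main result of \cite{LQ}, its Theorem~1.2, states that (\ref{reduced}) equals
\begin{equation} \label{LQ}
q^{1-g}\, \chi(S)\, R_r(q)^{2-2g}, \qquad
R_r(q) = \frac{\sum_{n \ge 0} \W P_r(n)\, q^n}{\sum_{n \ge 0} P_r(n)\, q^n}.
\end{equation}
Here $P_r(n)$ and $\W P_r(n)$ count the $r$-dimensional and the punctual $r$-dimensional partitions of $n$ (see Sect.~\ref{sect_random}). The series $R_r$ is meromorphic in the unit disc. Li and Qin proved that $R_r = (1-q)^{2-r}$ for $r = 2, 3$, and conjectured this for all $r$ \cite[Conjecture~7.4]{LQ}.

Later progress concerned mainly $3$-folds. The comparison with stable pairs and the rationality theorems in the Calabi-Yau case are in \cite{To1, To2, ST, Bri}, and the contribution of a smooth curve was computed motivically in \cite{DR}. On $4$-folds, partitions with legs have been studied with virtual weights \cite{CK}. To our knowledge, the nature of the unweighted ratio $R_r$ had not been determined for any $r \ge 4$.

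\begin{theorem} \label{main}
There exists $r_0$ such that $R_r(q)$ is transcendental over $\C(q)$ for every $r \ge r_0$. More precisely, there are no $\alpha, N > 0$ such that $R_r(z)$ is holomorphic and $|R_r(z)| \le |1-z|^{-N}$ in the sector
$$0 < |1-z| < \alpha, \qquad |\arg(1-z)| < \alpha.$$
In particular, $R_r$ has no meromorphic continuation to $q=1$.
\end{theorem}

Together with (\ref{LQ}), this settles the rationality question for these fibrations in high dimension.

\begin{corollary}
For a fibration as above with $r \ge r_0$, the series (\ref{reduced}) is rational if $g=1$ or $\chi(S)=0$, and is transcendental otherwise.
\end{corollary}

Thus rationality fails for the class of $\mathbb P^1 \times \{{\rm pt}\}$ in $\mathbb P^1 \times \mathbb P^{r-1}$, although every underlying curve is smooth. The conjectured formula itself can be decided in all dimensions by a short count.

\begin{proposition} \label{four}
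For every $r \ge 2$,
$$R_r(q) \equiv (1-q)^{2-r} - \binom{r-1}{3} q^4 \pmod{q^5}.$$
Hence the Conjecture~7.4 in \cite{LQ} holds if and only if $r \le 3$.
\end{proposition}

We have not computed $r_0$, and we do not decide whether $R_r$ is rational for $4 \le r < r_0$.

The idea of the proof of Theorem~\ref{main} is to study a random partition $\pi$ with weight $q^{|\pi|}$ as $q \to 1$. In high dimension, $\pi$ is close to a simplex, and its slanted face lies almost entirely on one lattice level. At certain values of $q$ this face jumps, and the distribution of $|\pi|$ has two parts separated by a very deep gap. If $R_r$ were algebraic, adding an infinite leg to $\pi$ would move almost no probability across the gap. We show that it moves much more than this allows.

Several techniques are borrowed. Approximating contours and removing them by a shift goes back to Sapozhenko \cite{Sap} and Galvin-Kahn \cite{GK}; we need a weighted version which is sharp enough to balance the volume term. Cluster swapping is taken from Sheffield \cite{She}, and Lemma~\ref{reflect} is modeled on the inequalities of Messager and Miracle-Sol\'e \cite{MM}. Jumps of a crystal facet were established for a different model by Ioffe and Shlosman \cite{IS}. For the growth of $P_r(n)$, see \cite{BPA, Yel, KR}; we use only the upper bound of \cite{BPA}.

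Sect.~\ref{sect_random} collects correlation inequalities. In Sect.~\ref{sect_steps}, we approximate the steps between consecutive levels of a partition. These approximations give the shape of $\pi$ in Sect.~\ref{sect_shape} and the flatness of its face in Sect.~\ref{sect_flat}. The gap is constructed in Sect.~\ref{sect_gap}. In Sect.~\ref{sect_leg}, we prove Theorem~\ref{main} and Proposition~\ref{four}.

\section{\bf Random partitions and correlation inequalities}
\label{sect_random}

Let $\N = \Z_{\ge 0}$. Order $\Z^r$ coordinatewise, let $e_1, \ldots, e_r$ be its basis, and call $|x| = \sum_i x_i$ the {\it level} of $x$. An $r$-dimensional partition is a finite lower set $\pi \subset \N^r$. We identify it with its {\it ideal} $I = \N^r \sm \pi$, an upper set of $\Z^r$. Let $\|\pi\|$ be the number of points of $\pi$ off the {\it axis} $\N e_r$. A punctual partition of $n$ is a lower set $\w\pi$ which contains the axis and has $\|\w\pi\| = n$.

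For $0<q<1$, let $\PP$ and $\W\PP$ be the probability measures on partitions and punctual partitions proportional to $q^{|\pi|}$ and $q^{\|\w\pi\|}$. Put
$$q = e^{-t} = 2^{-\la}, \qquad L = \frac{r-1}{\la}, \qquad V = \frac{L^r}{r!}, \qquad Z_r(t) = \sum_n P_r(n) e^{-tn}.$$
Except in Proposition~\ref{four}, we take $r$ sufficiently large, and then $L$ sufficiently large in terms of $r$. The symbols $O(\cdot)$ and $o(\cdot)$ refer to $L \to \infty$ with $r$ fixed. Constants $C, C_1, \ldots$ are independent of both $r$ and $L$.

We use the following standard facts.
\begin{enumerate}
\item[(i)] For each $r \ge 2$, $\log P_r(n) = O(n^{1-1/r})$ \cite{BPA}. So $\log Z_r(t) = O(L^{r-1})$.
\item[(ii)] On a finite lattice of sets with weights $w(\pi) = q^{|\pi|}$, any two families satisfy $w(\cA)w(\cB) \le w(\cA \vee \cB)\, w(\cA \wedge \cB)$, where $\vee$ and $\wedge$ denote the families of pairwise unions and intersections \cite{AD}. Increasing functions are nonnegatively correlated \cite{FKG}. By exhaustion, this FKG inequality holds for $\PP$, for $\W\PP$, and for their products, also with the order reversed on one factor.
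\item[(iii)] For $0<z\le 1$, a set of $n$ elements has at most $z^{-a}e^{zn}$ subsets of size at most $a$.
\end{enumerate}

\begin{lemma} \label{translate}
Let $\cA, \cB$ be families of ideals, and let $u \in \N^r$. Each of the families $\{(I+u) \cup J\}$ and $\{(I-u) \cap J\}$, where $I \in \cA$ and $J \in \cB$, has probability at least $\PP(\cA)\PP(\cB)$.
\end{lemma}
\begin{proof}
We may assume that the families are finite. The ideals $(I+u) \cup J$ and $I \cap (J-u)$ have the same total colength as $I$ and $J$. Applying (ii) to $\cA+u$ and $\cB$ in a large box gives
$$\PP(\cA)\PP(\cB) \le \PP\{(I+u) \cup J\} \cdot \PP\{I \cap (J-u)\}.$$
Both claims follow, the second after exchanging $\cA$ and $\cB$.
\end{proof}

\begin{lemma} \label{reflect}
If $x \in \N^r$ and $x_i > x_j$, then $\PP(x \in \pi) \ge \PP(x-e_i+e_j \in \pi)$.
\end{lemma}
\begin{proof}
It suffices to treat partitions lying below a fixed level. Put $c = x_i-x_j-1$, and condition on the restriction of $\pi$ to the hyperplane $y_i-y_j=c$. Its two sides become independent. Reflection in the hyperplane preserves order and level, and sends $x$ to $x-e_i+e_j$. It maps the side containing $x$ onto the part $y_i \ge c$ of the other side. So the reflected law of the first side is the law of the second, conditioned on all its points with $y_i<c$ lying in $\pi$. This event is increasing, and FKG applies.
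\end{proof}

\begin{lemma} \label{add}
Let $y \in \N^r$ with $|y| = O(L^2)$. Suppose that, with probability bounded away from $0$, only $O(L^2)$ points of $I$ lie below $y$. Then $\PP(y \in \pi) \ge \exp(-L^3)$.
\end{lemma}
\begin{proof}
Adding these points to $\pi$ multiplies the weight by $q^{O(L^2)}$, and this map is at most $\exp(O(L^2 \log L))$-to-one.
\end{proof}

\section{\bf Steps and their approximations}
\label{sect_steps}

Let $\La_k = \{x \in \Z^r : |x|=k\}$, $\Delta_k = \La_k \cap \N^r$, and $h_k = |\Delta_k|$. Let $\Gamma_k$ be the $r$-regular bipartite graph on $\La_k \cup \La_{k+1}$ with edges $\{x, x+e_i\}$. Neighborhoods in $\Gamma_k$ are denoted by $N(\cdot)$.

\begin{definition}
(i) A {\it step} is a pair $A \subset \La_k$, $G \subset \La_{k+1}$ with $G = N(A)$ and $A = \{x : N(x) \subset G\}$. Equivalently, $A \cup (\La_{k+1} \sm G)$ is a maximal independent set. We identify the step with $A \cup G$. Its {\it boundary edges}, assumed finite in number, are those joining $G$ to $\La_k \sm A$.

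(ii) The {\it $k$-th step of an ideal} $I$ is the step $(A_k, G_k)$ with $G_k = N(I \cap \La_k)$. It is contained in $\N^r$.

(iii) A {\it weight field} is a map $v: \Z^r \to [0, 3/\sqrt r]^r$ with $\sum_i v_i = 1$ and $v(x+e_j)-v(x) = O(1/L)$ uniformly. The edge $\{y-e_i, y\}$ has weight $v_i(y)$. The {\it weight} of a step is the total weight of its boundary edges.

(iv) An {\it approximation} of a step is a pair $A \subset A^+ \subset \La_k$, $G^- \subset G$ such that the graph induced on $U = A^+ \cup (\La_{k+1} \sm G^-)$ has all degrees at most $r^{1/4}$.
\end{definition}

Put $D(x) = \sum_i v_i(x+e_i) - 1 = O(1/L)$ and $D(A) = \sum_{x \in A} D(x)$. Summing the weights of the edges at $G$, we obtain for a finite step of weight $E$
\begin{equation} \label{div}
|G| - |A| = E + D(A).
\end{equation}

Given an approximation, let $K = (A^+ \sm A) \cup (G \sm G^-)$. At a vertex of $K$, the edges leaving $U$ are boundary edges, and they have total weight at least $1 - 4r^{-1/4}$. Hence
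\begin{equation} \label{K}
|K| \le 1.01\, E.
\end{equation}
A maximal independent set is determined by its intersection with any vertex cover. So by K\"onig's theorem, $(A^+, G^-)$ approximates at most $2^\nu$ steps, where $\nu$ is the size of a largest matching in $U$.

We shall test steps with short random walks. Fix an integer $j$. For a base point $y$, let $\xi_y = \sum_{a=1}^j (e_{i_a} - e_{i'_a})$, where the indices are independent with law $v(y)$. Given the $i'_a$, the value of $\xi_y$ determines the multiset of the $i_a$. So each value has probability at most
$$p_j = j!\, (3/\sqrt r)^j.$$
The indices define a path of length $2j$ in $\Gamma_k$ from any vertex $z$ to $z + \xi_y$. Let $z$ run over a finite subset $Y$ of one level, with base points $y(z)$ at bounded distance from $z$. An edge, its position on the path, and the indices determine $z$. Thus a given edge is used at a given position with total probability at most its weight plus $O(1/L)$. It follows that
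\begin{equation} \label{walk}
\sum_{z \in Y} {\rm Prob}\big( 1_{A \cup G}(z+\xi_{y(z)}) \ne 1_{A \cup G}(z) \big) \le 2j E_Y + O(|Y|/L),
\end{equation}
where $E_Y$ is the weight of the boundary edges within distance $2j$ of $Y$.

\begin{lemma} \label{container}
Fix $C$ and a finite set $\cR \subset \La_{k+1}$. The steps of weight at most $E$ with prescribed $G \sm \cR$ have approximations in a family of size at most $\exp(r^{-1/5}E + r^{-C}|\cR|)$.
\end{lemma}
\begin{proof}
Put $p = r^{-C-2}$, and choose $j = j(C)$ with $p_j \le p^2$. Let $Q_y$ be the law of $y + \xi_y$. Form a set $B$ by keeping each point of $G \cap \cR$ independently with probability $p$. Then
$$f(y) = Q_y(G \sm \cR) + p^{-1} Q_y(B)$$
has mean $Q_y(G)$ and variance at most $p$. So we can fix $B$ with $|B| \le 3p|\cR|$ such that $|f(y) - Q_y(G)| < 1/4$ for all but $48p|\cR|$ points $y \in \cR$. By (\ref{walk}), the set
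$$F_0 = (G \sm \cR) \cup \{y \in \cR : f(y) \ge 1/2\}$$
differs from $G$ in at most $M = 8jE + 49p|\cR|$ points. It is determined by $B$. We correct it in three rounds.

First, while some $x \in A$ has more than $r^{1/4}$ neighbors outside the current set, record $x$ and add $N(x)$. This gives $F_1 \subset F_0 \cup G$ after at most $r^{-1/4}M$ records. Let $A'$ consist of the $x \in \La_k$ with $N(x) \subset G \cup \cR$ and $|N(x) \sm F_1| \le r^{1/4}$. Then $A \subset A'$. Each point of $A' \sm A$ sends weight at least $1/2$ into $F_1$, so $|A' \sm A| \le 2(E+M)$.

Second, while some $y \notin G$ has more than $r^{1/4}$ neighbors in $A'$, record $y$ and delete $N(y)$ from $A'$. This takes at most $2r^{-1/4}(E+M)$ records. Let $F_2$ consist of $G \sm \cR$ and of all $y$ which still have more than $r^{1/4}$ neighbors in $A'$. Then $F_2 \subset G$. Each point of $G \sm F_2$ carries boundary weight at least $1/2$, so $|G \sm F_2| \le 2E$.

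Third, repeat the first procedure starting from $F_2$. We reach a set $G^- \subset G$ after at most $2r^{-1/4}E$ records. With $A^+ = \{x \in A' : |N(x) \sm G^-| \le r^{1/4}\}$, this is an approximation.

It is determined by $B$ and the three recorded sets. These lie in $\cR \cup N(\cR)$ and have total size at most $C_1(r^{-1/4}E + p|\cR|)$. Now use (iii) with $z=p$.
\end{proof}

\section{\bf The shape of a random partition}
\label{sect_shape}

Our weight fields come from one formula. For $m>0$ and a nondecreasing $1$-Lipschitz function $\phi$ vanishing on $(-\infty, 0]$, put $\Phi(y) = \sum_i \phi(y_i)$ and
\begin{equation} \label{field}
v^{\phi,m}_i(y) = \frac{\phi(y_i) + (m - \Phi(y))_+/r}{\max(m, \Phi(y))}.
\end{equation}
Its derivative in $y_i$ is $\phi'(y_i)(1-1/r)/m$ where $\Phi<m$, and is $\phi'(y_i)(1-v_i^{\phi,m})/\Phi$ where $\Phi>m$.

\begin{proposition} \label{shape}
Let $\Sigma = \{x \in \N^r : |x| \le L\}$. For every $C_0$ and all large $r$, we have $\PP(|\pi \triangle \Sigma| \le r^{-C_0}V) \to 1$.
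\end{proposition}
\begin{proof}
Fix $C \ge 2C_0+100$. Put
$$\sigma = \sigma_r(t) = \frac{L^{r-1} \log 2}{r!}, \qquad \gamma_r = \limsup_{t \to 0} \frac{\log Z_r(t)}{\sigma_r(t)}, \qquad \gamma = \gamma_r + \gamma_{r-1}.$$
Then $tV = (r-1)\sigma$, and $\gamma$ is finite by (i). Filling all levels below $\lfloor L \rfloor$ and choosing that level freely shows that $\log Z_r(t) \ge (1-o(1))\sigma$. We seek a matching upper bound.

{\bf (A)} {\it Reduction to a box.} Let $\cG$ be the set of partitions with $|\pi| \le 5\gamma V$ and $|\pi \cap \{x_i=0\}| \le 8r\gamma\sigma$ for all $i$. We have
\begin{align*}
\PP(|\pi| \ge n) &\le e^{-tn/r} Z_r(t-t/r) \le e^{3\gamma\sigma - tn/r}, \\
\PP(|\pi \cap \{x_i=0\}| \ge n) &\le e^{-tn/r} Z_{r-1}(t-t/r) \le e^{6\gamma t\sigma - tn/r}.
\end{align*}
The second line uses that deleting the slice leaves a translate of a partition, and that $\sigma_{r-1}(t) \le 2t\sigma$. Hence $\PP(\cG) \to 1$.

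Let $\ell = \lceil r^C L \rceil$ and $\pi_0 = \pi \cap [0,\ell)^r$. For $\pi \in \cG$, the slice $x_i = \ell$ has at most $|\pi|/\ell \le 8r^{-C}\gamma\sigma$ points. By (i), it can be chosen in $\exp(O(L^{r-2}))$ ways. Fix $i' \ne i$, and cut $\pi \cap \{x_i \ge \ell\}$ into Young diagrams parallel to the $(i,i')$-plane. Their boundary paths have in total at most $8r^{-C}\gamma\sigma$ edges in direction $i'$ and at most $8r\gamma\sigma$ in direction $i$. The slice and the concatenation of the paths determine $\pi \cap \{x_i \ge \ell\}$. By (iii) with $z = r^{-C}$, each $\pi_0$ arises from at most $\exp(r^{3-C}\gamma\sigma)$ members of $\cG$.

Let $\pi_+$ be the union of the cubes $2u + \{0,1\}^r$ which meet $\pi_0$. It is determined by a partition of size at most $n = 6\gamma V/2^r$. So there are at most $e^{2tn}Z_r(2t) \le \exp(r^{-C}\gamma\sigma)$ choices for $\pi_+$. Put $\mathbf 1 = (1, \ldots, 1)$. The set $\pi_+$ determines the sets $G_k$ of $\pi_0$ outside
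$$\cR = \{y \in \N^r : y + \mathbf 1 \notin \pi_+,\ (y - \mathbf 1)_+ \in \pi_+\}.$$
Each ray in direction $\mathbf 1$ contains at most two points of $\cR$. If it contains one, its initial point $y$ lies on a coordinate hyperplane and has $(y-\mathbf 1)_+ \in \pi_+$. Therefore
$$|\cR| \le 2\sum_i |\pi_0 \cap \{x_i=0\}| + O(L^{r-2}) \le 17r^2\gamma\sigma.$$

{\bf (B)} {\it The weight field.} Use (\ref{field}) with $m = \lceil L \rceil$, $M = \lfloor m/\sqrt r \rfloor$ and $\phi(u) = \min(u_+, M)$. For $x \in \N^r$, let $J = \{i : x_i < M\}$. Then
$$D(x) = \frac{|J|(1-1/r)}{m} \ \text{ if } \Phi(x)<m, \qquad D(x) = \frac{\sum_{i \in J} (1-v_i(x))}{\Phi(x)+1} \ \text{ otherwise}.$$
Thus $0 \le D \le \la$. Considering separately $|J|=r$ and $|J|<r$, we get
\begin{equation} \label{deficit}
\la - D(x) \ge \frac{\eta}{2m} \qquad \text{if } |x| \ge (1+\eta)m, \quad 0<\eta\le 1.
\end{equation}

Let $E_k$ be the weight of the $k$-th step of $\pi_0$, for $0 \le k \le r\ell$. Let $\omega$ be the value of $\sum E_k$ for the empty partition. It is at most the sum of $(1-\Phi(y)/m)_+$ over $y \in \N^{r-1}$ with $|y| \le r\ell+1$. Sorting by the number $j$ of coordinates which are at least $M$, we obtain
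$$\omega \le (1+o(1)) \frac{m^{r-1}}{r!} \sum_{j \ge 0} \big( r^{C+3} e^{-\sqrt r/2} \big)^j.$$
So $\omega \log 2 \le (1+r^{-C})\sigma$. Put $\alpha_k = |A_k| - |G_{k-1}|$, with $G_{-1} = \emptyset$. Sum (\ref{div}) over $k$, and subtract the same identity for the empty partition. This gives
\begin{equation} \label{telescope}
\sum_k (\alpha_k + E_k) = 1 + \omega + \sum_k D(\Delta_k \sm A_k) \le 1 + \omega + D(\pi_0).
\end{equation}

{\bf (C)} {\it Counting.} Fix $\pi_+$ and the integers $|A_k|$, $|G_k|$, $E_k^* = \lceil E_k \rceil$. These integers can be chosen in $\exp(O(L \log L))$ ways. Choose approximations $(A_k^+, G_k^-)$ by Lemma~\ref{container}, with matching numbers $\nu_k$. The last step is known, and serves as its own approximation. If $\nu_k \le E_k^*/2$, specify the $k$-th step, in at most $2^{E_k^*/2}$ ways, and replace the approximation by the step itself. Let $E'$ be the sum of $E_k^*$ over the remaining $k$.

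The ideal $I$ of $\pi_0$ satisfies $G_{k-1}^- \subset I \cap \La_k \subset A_k^+$. By (\ref{K}), these inclusions allow at most $2^{\sum \alpha_k + 1.01E'}$ sets. The matchings for the remaining $k$ of one parity contain at least $E'/4$ disjoint edges $x<y$. Each condition ``$x \in I$ implies $y \in I$'' retains at most $3/4$ of the choices, independently. So at most $2^{\sum \alpha_k + 0.91E'}$ sets remain. Including the choice of approximations, we find at most $2^{\sum (\alpha_k + E_k^*)} \exp(r^{-C}|\cR|)$ partitions $\pi_0$. By (\ref{telescope}) and (A),
\begin{equation} \label{sum}
\sum_{\pi \in \cG} 2^{-D(\pi_0)} \le \exp\big( (1 + r^{4-C}\gamma)\sigma \big).
\end{equation}

{\bf (D)} {\it Conclusion.} Since $q^{|\pi|} \le 2^{-D(\pi_0)}$, we have $\gamma_r \le 1 + r^{4-C}(\gamma_r + \gamma_{r-1})$ for all large $r$. So the sequence $\gamma_r$ is bounded, and $\gamma_r \le 1 + r^{5-C}$. By (\ref{sum}) and the lower bound on $Z_r$, with probability tending to $1$,
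$$\la|\pi| - D(\pi_0) \le r^{6-C}\sigma.$$
Now (\ref{deficit}) with $\eta = r^{-C/2}$ gives $|\pi \sm \Sigma| \le 3r^{6-C/2}V$. Finally,
$$\PP(|\pi| \le n) \le e^{\eta tn} Z_r(t+\eta t)/Z_r(t),$$
which tends to $0$ for $n = (1 - r^{6-C/2})V$. The proposition follows.
\end{proof}

\section{\bf Flatness of the face}
\label{sect_flat}

In this section, we show that for $k$ near $L$ the set $G_k$ is almost empty or almost all of $\Delta_{k+1}$. We bound the probability of a contour by shifting its interior, and then sum over approximations.

Call a step {\it admissible} for $I$ if each boundary edge has its upper end in $I$ and its lower end outside $I$. The $k$-th step of $I$ is admissible. For a finite set $W$ of vertices of $\Gamma_k$, let $a(W) = |W \cap \La_{k+1}|$, and let $b(W)$ be the number of edges leaving $W$.

\begin{lemma} \label{shift}
Consider a family of finite sets $W \subset \N^r$ such that either all $W$, or all their complements in $\Gamma_k$, are steps of weight at most $E$ with a common approximation. Suppose that $a(W) \le a$ and $\big| a(W) - |W \cap \La_k| \big| \ge w$. Then one of these steps is admissible with probability at most $q^{-a}\, 2^{0.9E - w}$. In the second case the factor $q^{-a}$ can be omitted.
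\end{lemma}
\begin{proof}
Consider the first case, and let $(A,G)$ be admissible for $I$. Let $B_-$ be the set of points of $I$ which are $\le$ some point of $A$. Let $B_+$ be the set of points outside $I$ which are $\ge$ some point of $G$. If two points of $I \cap \La_k$ have a common neighbor and one lies in $A$, then so does the other, by admissibility. Hence all points of $\La_k$ above a point of $B_-$ lie in $A$. Dually, all points of $\La_{k+1}$ below a point of $B_+$ lie in $G$.

For any $B \subset G \sm (A+e_1)$, define $I^*$ as follows:
\begin{itemize}
\item on levels $\le k$, it is $(I \sm B_-) \cup (B_- + e_1)$;
\item on level $k+1$, it is $(I \sm G) \cup ((I \cap A)+e_1) \cup B$;
\item on levels $\ge k+2$, its complement is $((\Z^r \sm I) \sm B_+) \cup (B_+ + e_1)$.
\end{itemize}
A point of $(I \cap \La_k) \sm A$ has no neighbor in $G$, and a point of $G \sm I$ has all its lower neighbors in $A$. With the previous paragraph, this shows that $I^*$ is an upper set. It lies in $\N^r$ and has colength $|\pi| + |G| - |B|$. For a fixed step, the map $(I,B) \mapsto I^*$ is injective, and there are at least $2^w$ choices of $B$.

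Let $\zeta$ be the restriction of $I$ to $\Z^r \sm U$, and $\zeta^*$ the restriction of $I^*$ to $\Z^r \sm \La_{k+1}$. The vertices of $K$ are ends of boundary edges. So $I \cap A^+ = I \cap A$ and $G^- \sm I = G \sm I$. Thus $\zeta$ and the approximation determine $\zeta^*$. Conversely, the shifted points of $\zeta^*$ are the points of $I^*$ lying in or below $A^+$, and the points outside $I^*$ lying above $G^-$. So $\zeta \mapsto \zeta^*$ is injective.

Fix $\zeta$, and let $m^*$ be the total probability of the ideals with restriction $\zeta^*$. Let $m_W$ be the probability that $I$ has restriction $\zeta$ and that $W$ is admissible. We have shown that
$$m_W \le q^{-a}\, 2^{-w} m^*.$$
Call a vertex of $U$ {\it bound} if it lies outside $\N^r$, or if $\zeta$ puts one of its lower neighbors in $I$ or one of its upper neighbors outside $I$. Here neighbors are taken in $\Z^r$. Call the other vertices of $U$ {\it free}. If $m_W>0$, admissibility shows that all vertices of $K$ are free; note that $A^+ \subset \N^r$, since each of its points has two neighbors in $G$. Let $\nu$ be the matching number of the graph on the free vertices.

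If $\nu \le E/2$, there are at most $2^{E/2}$ steps with $m_W>0$. Indeed, the corresponding maximal independent sets contain all bound vertices, so they are determined by their intersections with a vertex cover of the free graph.

If $\nu > E/2$, fix one $W$ with $m_W>0$. The ideals counted by $m_W$ are prescribed on $K$ and arbitrary on the other free vertices. Release $K$, and impose only the constraints along a largest matching. By (\ref{K}), the probability of the restriction $\zeta$ is at most
$$m_W\, (1+q^{-1})^{|K|} \big( 1 - q/(1+q)^2 \big)^{\nu} \le 2^{0.9E} m_W.$$
Summing over $\zeta$ proves the first case.

In the second case, reverse the order of $\Z^r$ and exchange $I$ with its complement. The shift is now by $-e_1$, and does not increase the colength. We only have to check that $I^* \subset \N^r$. If $u \in I$ is shifted, then $x = u + (k-|u|)e_2$ lies in $I \cap W$. Admissibility gives $x + e_2 \in W$, hence $x+e_2-e_1 \in W \subset \N^r$. So $u_1 \ge 1$.
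\end{proof}

\begin{definition}
Let $T = A_k \cup G_k$ be the $k$-th step of $I$. An {\it island} is a finite nonempty connected set $W \subset \Gamma_k$ with connected complement, such that the edges leaving $W$ are boundary edges of $T$, and either all have their upper end in $W$ (a {\it positive} island) or all have their lower end in $W$ (a {\it negative} island). A {\it component} is a connected component of $T$ or of its complement. The {\it hull} of a finite component is its union with the finite connected components of its complement.
\end{definition}

Hulls are islands, and any two hulls are nested or disjoint. An island is a union of finite components, so it lies in $\N^r$. A disjoint union of positive islands is an admissible step, and so is the complement of a disjoint union of negative islands.

For $i \ne 1$, the edges in directions $e_1, e_i$ form disjoint infinite zigzag paths. Each one which meets a finite set $W$ contains an edge leaving $W$. The Loomis-Whitney inequality \cite{LW} in $\La_{k+1} \cong \Z^{r-1}$ therefore gives
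\begin{equation} \label{LW}
a(W) \le b(W)^{(r-1)/(r-2)} \le b(W)^2.
\end{equation}

\begin{lemma} \label{net}
Suppose that all $v_i \ge r^{-C}$. Then each island has weight at least $\sqrt r$. Given $y_1, \ldots, y_n \in \La_{k+1}$ and a sign, the steps arising from disjoint islands $W_i \ni y_i$ of that sign, of total weight at most $E$, have approximations in a family of size at most $e^{E/100}$.
\end{lemma}
\begin{proof}
Choose $j = j(C)$ with $p_j \le r^{-C-1}$. We claim that, for any step, the boundary edges within distance $2j+5$ of a given boundary edge $x<y$ have weight at least $\sqrt r$. Suppose not. Choose $x' \in A$ adjacent to $y$, and $y' \notin G$ adjacent to $x$. All $x'+e_i$ lie in the step, and all $y'-e_i$ lie outside. By (\ref{walk}), for some $i$ the same holds for $x'+e_i+\xi_y$ and $y'-e_i+\xi_y$ with probability at least $1/2$. So at least $1/(2p_j)$ translates of a fixed walk of length $5$ contain a boundary edge. These edges have weight at least $r^{-C}/(10p_j) > \sqrt r$, a contradiction.

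The boundary of an island is connected under jumps of length $4$, by the argument of \cite{Tim}. Namely, the cycle space of $\Gamma_k$ is generated by closed walks of length at most $8$, which express the commutation and triangle relations among the vectors $e_i-e_{i'}$. If the boundary split into two parts with no such walk meeting both, each part would be a cut. But the boundary of an island is a minimal cut.

Follow the zigzag path in directions $e_1, e_2$ from $y_i$ to the first edge leaving $W_i$. Its length is at most $2b(W_i)+1$, since its vertices in $\La_{k+1}$ lie on distinct zigzags in directions $e_1, e_3$. Extend this edge to a maximal set of boundary edges of $W_i$ at mutual distances greater than $4j+12$. By the claim, these nets have together at most $M = E/\sqrt r$ elements. Each net is connected in a graph of degree at most $r^{C_1}$. Since $\sum b(W_i) \le r^C E$, the initial edges and the nets can be chosen in at most $r^{C_2M}$ ways.

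The nets determine a set of at most $r^{C_3}M$ vertices containing the ends of all boundary edges. Each connected component $B$ of its complement lies inside or outside $\bigcup W_i$, and the infinite ones lie outside. We have $\sum b(B) \le r^{C_3+1}M$. So at most $M$ of the finite ones have $b(B) > r^{C_3+1}$, and for these we record the side. By (\ref{LW}), the others have $\sum a(B) \le r^{2C_3+2}M$. Now $G$ is known outside a set of size at most $r^{C_4}E$. Apply Lemma~\ref{container} with exponent $C_4+1$.
\end{proof}

Call an island {\it small} if $b \le L^{31}$, and {\it large} otherwise. Take $v_i = 1/r$, so that $w = E = b/r$ in Lemma~\ref{shift}. For small islands, $ta = o(b)$ by (\ref{LW}). Thus Lemmas~\ref{shift} and \ref{net} give, for each sign,
\begin{equation} \label{peierls}
\PP\big( \text{there are $n$ disjoint islands $W_i \ni y_i$ with $b(W_i) = b$} \big) \le e^{-nb/(20r)},
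\end{equation}
provided that the sign is negative or $b \le L^{31}$. Also, every island has $b \ge r^{3/2}$. For large positive islands we need an isoperimetric inequality.

\begin{lemma} \label{cheeger}
For a step $(A,G)$ in $\N^r$, we have $|G|(1 - |G|/h_{k+1}) \le r \sum y_i$, where the sum is over its boundary edges $\{y-e_i, y\}$.
\end{lemma}
\begin{proof}
On $\Delta_{k+1}$, consider the reversible chain which picks $i<j$ uniformly and resamples $(y_i,y_j)$ uniformly with the same sum. Two states $x+e_a$, $x+e_b$ can be coupled so that they merge if $\{i,j\} = \{a,b\}$, and still differ by one unit move otherwise. This holds because the uniform laws on $\{0, \ldots, n\}$ and $\{0, \ldots, n+1\}$ can be coupled to differ by $0$ or $1$. So the chain contracts Lipschitz constants by the factor $1 - 1/\binom r2$. Applying this to eigenfunctions, as in \cite{Che}, we obtain
$${\rm Var}(1_G) \le \sum_{i<j} \EE\, {\rm Var}_{ij}(1_G),$$
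where ${\rm Var}_{ij}$ is the variance along a line in direction $e_i-e_j$.

On such a line, the number of points times the variance is at most the number of points where $1_G$ differs from its middle value. This is at most the sum of $\min(x_i,x_j)+1$ over the pairs $x+e_i$, $x+e_j$ separated by $G$. If $x+e_i \in G$, then $\{x, x+e_i\}$ is a boundary edge, and it arises from fewer than $r$ pairs.
\end{proof}

\begin{definition}
(i) A set $Y \subset \La_{k+1} \cap [-2L,2L]^r$ is {\it thick} if $|Y| \ge L^{160}$, it is a disjoint union of segments of $r^{14}$ consecutive points in direction $e_1-e_2$, and it can be ordered so that the $\ell^1$-distances of consecutive points sum to at most $r|Y|$.

(ii) An ideal is {\it regular at $k$} if there is a set $W$, either empty or a positive island with $a(W) \ge (1-r^{-95})h_{k+1}$ and $b(W) \le 300r^2h_{k+1}/L$, with the following property. The set of {\it defects} $G_k \triangle (W \cap \La_{k+1})$ has at most $r^{-95}h_{k+1}$ points, and covers less than a third of each thick set. We fix such a $W$, and call $W \cap \La_{k+1}$ the {\it terrace} of the ideal.
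\end{definition}

\begin{proposition} \label{regular}
Let $\delta = r^{-100}$ and $|k-L| \le 2\delta L$. Then $I$ is regular at $k$ with probability at least $1 - \exp(-L^{30})$.
\end{proposition}
\begin{proof}
We discard $L^{O(1)}$ events, each of probability at most $\exp(-c(r)L^{31})$. By (\ref{peierls}), we may discard the ideals with a large negative island.

{\bf (A)} {\it Large positive islands.} Put $c = e^{-\sqrt r}$ and
$$\phi(u) = -\la^{-1} \log\big( c + (1-c)e^{-\la u} \big), \qquad u \ge 0.$$
This function is concave and bounded by $\sqrt r/\la$. It satisfies
\begin{equation} \label{phi}
1 - \phi'(u) \le \min\big( c + \la(u - \phi(u)),\ ce^{\la u} \big).
\end{equation}
Use the weight field $v_i = (1-\delta)v_i^{\phi,L/2} + \delta/r$. By concavity, $\phi(u) \ge u/(3\sqrt r)$ on $[0,2L]$, so $v_i(y) \ge y_i/(rL)$ on $\Delta_{k+1}$.

We claim that $D \ge (1-6\delta)\la$ on $\Delta_k$. If $\Phi(x) \ge L/2$, the first bound in (\ref{phi}) gives
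$$\frac{D(x)}{1-\delta} \ge \frac{r-1-rc-\la(k-\Phi)}{\Phi} - O(L^{-2}) \ge (1-5\delta)\la.$$
If $\Phi(x) < L/2$, note that at most $3\sqrt r$ coordinates have $\la x_i > \sqrt r/2$. The second bound gives $\sum \phi'(x_i) \ge r - 4\sqrt r$, and hence $D(x) \ge \la$. This proves the claim.

For a large positive island with $a(W) = a$ and weight in $(E-1,E]$, (\ref{div}) now gives $|G|-|A| \ge 0.99E + (1-7\delta)\la a$. By Lemmas~\ref{shift} and \ref{net}, such an island contains a given point with probability at most $\exp(7\delta ta - E/20)$. Since $E \ge \delta L^{31}/r$, we may assume that every large positive island has weight at most $300\delta ta$. Then $b \le 300rta \le 300r^2h_{k+1}/L$. Moreover, Lemma~\ref{cheeger} gives
$$1 - a/h_{k+1} \le 300\delta r^2Lt \le r^{-95}.$$

Two components with large hulls would thus have nested hulls. The smaller hull would lie in a finite connected component of the complement of the outer component, and that is a large negative island. So there is at most one large hull. Call it $W$, and put $W = \emptyset$ if there is none. The defects are covered by the maximal small hulls, which are disjoint. Sort these by their sign and their value of $b$.

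{\bf (B)} {\it The number of defects.} Let $n = \lceil h_{k+1}/b^{100} \rceil$. There are at most $(eb^{100})^n$ subsets of $\Delta_{k+1}$ of size $n$. By (\ref{peierls}) and $b \ge r^{3/2}$, we may assume that each class has fewer than $n$ hulls. By (\ref{LW}), there are then at most $2h_{k+1}\sum_{b \ge r} b^{-98} \le r^{-95}h_{k+1}$ defects.

{\bf (C)} {\it Thick sets.} Fix $M = |Y|$, and let $n = \lceil M/b^4 \rceil \ge L^{36}$. The number of sequences of $n'$ points in the box with total $\ell^1$-length at most $rM$, for $n' \le M$, is at most $L^{r+1}(11M/n')^{rn'}$. If $b \ge r^3$, use this with $n'=n$ to count the $n$-subsets of thick sets of size $M$. If $b<r^3$, use it to specify the $n' = M/r^{14} \le n/r^2$ segments of $Y$, and then choose $n$ points of $Y$ in at most $(eb^4)^n$ ways. In both cases there are at most $e^{nb/(40r)}$ subsets. By (\ref{peierls}), we may assume that every thick set of size $M$ meets fewer than $n$ hulls of each class. The defects then cover at most $2M\sum_{b \ge r} b^{-2} < M/3$ of its points.
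\end{proof}

\section{\bf A gap in the distribution of the size}
\label{sect_gap}

Put $\rho_k = |G_k|/h_{k+1}$. Counting the edges $\{y-e_i,y\}$ with multiplicity $y_i$ shows that
\begin{equation} \label{monotone}
|I \cap \Delta_k|/h_k \le \rho_k \le |I \cap \Delta_{k+1}|/h_{k+1}.
\end{equation}
Call $I$ {\it full at $k$} if $\rho_k \ge 1/2$, and {\it empty at $k$} otherwise. Put $\varepsilon = r^{-90}$. An ideal regular at $k$ has $\rho_k \le \varepsilon$ or $\rho_k \ge 1-\varepsilon$.

We first show that the face cannot jump by many levels at once. If it could, we would be able to push its terrace out of $\N^r$.

\begin{lemma} \label{plateau}
Let $s = r^{19}$ and $|k-L| \le \delta L + 1$. The events ``full at $k-1$'' and ``empty at $k+s$'' cannot both have probability at least $\exp(-L^{28})$.
\end{lemma}
\begin{proof}
Suppose that they do. Let $\cB_-$ consist of the ideals which are regular and full at $k-1$, and $\cB_+$ of those which are regular and empty at $k+s$. Let $\cA_0$ consist of those which are regular and full at $k$. Define
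\begin{align*}
\cA_{2n+1} &= \{(I+se_1) \cup J : I \in \cA_{2n},\, J \in \cB_+\} \cap \{\text{regular at } k+s\}, \\
\cA_{2n+2} &= \{(I-se_2) \cap J : I \in \cA_{2n+1},\, J \in \cB_-\} \cap \{\text{regular at } k\}.
\end{align*}
By Lemma~\ref{translate} and Proposition~\ref{regular}, $\PP(\cA_n) \ge (\frac14 \exp(-L^{28}))^{n+1} > 0$ for $n \le 10L$. Inductively, the members of $\cA_n$ are full at the indicated level. For unions this is clear. For intersections, $J$ omits at most $\varepsilon h_k$ points of $\Delta_k$, so $\rho_k \ge 1 - (r+1)\varepsilon - o(1)$.

Let $I'$ be formed from $I$ and $J$ in one of these operations, with translation $u = se_1$ or $u = -se_2$. Let $F$ and $F'$ be the terraces of $I$ and $I'$. Put $Y_0 = F' \sm (F+u)$ and $b_0 = r^3h_k/L$. We claim that
\begin{equation} \label{growth}
|Y_0| \le 4r^{14}b_0.
\end{equation}
Each maximal segment of $Y_0$ in direction $e_1-e_2$ ends at its own boundary edge of one of the two islands defining $F'$ and $F+u$. So there are at most $2b_0$ such segments. If (\ref{growth}) fails, trimming them leaves a union $Y$ of disjoint segments of $r^{14}$ points with $|Y| \ge |Y_0|/2$. The set $Y_0$ and the two boundaries form at most two sets which are connected under jumps of length $6$. Traversing spanning trees, we order $Y$ with total length at most $12(|Y_0| + 2b_0) + O(L) \le r|Y|$. Hence $Y$ and $Y-u$ are thick.

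Now let $y \in Y$. If $y$ is not in the step of $I'$, it is a defect of $I'$. Otherwise, either $y-u$ is in the step of $I$ and so is a defect of $I$, or $J \in \cB_+$ and $y$ is a defect of $J$. Each of these three cases covers less than a third of $Y$. This contradiction proves (\ref{growth}).

Consider $\Theta = \sum_{y \in F} (2L - y_1) \ge 0$. On $\cA_0$ it is at most $2Lh_{k+1}$. By (\ref{growth}), two consecutive operations change it by at most
$$-sh_k/2 + 16r^{17}h_k \le -h_k.$$
After $\lfloor 4L \rfloor$ such pairs it is negative, which is absurd.
\end{proof}

\begin{proposition} \label{gap}
There are arbitrarily large $L$, with numbers $k$ and $n_0$, such that $|k-L| \le \delta L$, $\PP(\rho_k < 1/2) = 1/2$, and the following holds for $H = h_k/(10r)$. With probability at least $1 - \exp(-L^{24})$,
\begin{equation} \label{dichotomy}
\big( \rho_k \le \varepsilon,\ |\pi| \ge n_0+H \big) \quad \text{or} \quad \big( \rho_k \ge 1-\varepsilon,\ |\pi| \le n_0-H \big).
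\end{equation}
\end{proposition}
\begin{proof}
The probability of being empty at $k$ is continuous in $t$, and nonincreasing by FKG. By Proposition~\ref{shape} with $C_0 = 200$ and (\ref{monotone}), it tends to $0$ when $k = (1+\delta)L$, and to $1$ when $k = (1-\delta)L$. Let $t_k$ be the largest value of $t$ at which it equals $1/2$. Then $t_{k+1} \le t_k$, and $|k-L| \le \delta L$ at $t=t_k$.

Fix a large $k_0$, let $k_0 \le k \le (1+1/r)k_0$, and put $\tau = k_0^{26-r}$. Then $t_k - t_{k+s+1} > 2\tau$. Otherwise, comparing the weights of partitions of size $O(L^r)$, we would find that ``empty at $k+s+1$'' has probability at least $\exp(-O(L^{26}))$ at $t_k$. This contradicts Lemma~\ref{plateau}. So at least $k_0/(2rs)$ of the intervals $[t_k-\tau, t_k+\tau]$ are disjoint.

Let $\psi(u) = \min(\max(u,\varepsilon), 1-\varepsilon) - \varepsilon$, and split the size as
$$f_1(\pi) = \sum_j h_j\, \psi\big( |\pi \cap \Delta_j|/h_j \big), \qquad f_2(\pi) = |\pi| - f_1(\pi).$$
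Both functions are increasing in $\pi$, and $0 \le f_2 \le 2\varepsilon|\Sigma| + |\pi \sm \Sigma|$. The least median $M(t)$ of $f_2$ is nonincreasing in $t$. By Proposition~\ref{shape}, it is at most $9\varepsilon k_0^r/r!$ on our intervals. Hence for one of these $k$,
$$M(t_k-\tau) - M(t_k+\tau) \le 18\varepsilon s\, h_k \le h_k/r^2.$$

Take $t=t_k$. By FKG and the definition of $M(t-\tau)$,
$$\EE e^{\tau f_1} \cdot \EE e^{\tau f_2} \le \EE e^{\tau|\pi|} \le 2\, \EE\big[ e^{\tau|\pi|};\, f_2 \le M(t-\tau) \big] \le 2e^{\tau M(t-\tau)}\, \EE e^{\tau f_1}.$$
So $\EE e^{\tau f_2} \le 2e^{\tau M(t-\tau)}$. In the same way, $\EE e^{-\tau f_2} \le 2e^{-\tau M(t+\tau)}$. Thus $f_2$ lies in a fixed interval of length $3h_k/r^2$, except with probability at most $4\exp(-\tau h_k/r^2)$. Here $\tau h_k$ is of order $L^{25}$.

Put $f_0 = (1-2\varepsilon)\sum_{j \le k} h_j$. If $\rho_k \le \varepsilon$, then $f_1 \ge f_0$ by (\ref{monotone}). If $\rho_k \ge 1-\varepsilon$, the levels above $k$ contribute nothing to $f_1$, and $|I \cap \Delta_k| \ge |G_k|/r \ge h_k/(2r)$. So $f_1 \le f_0 - h_k/(3r)$ in this case. Now (\ref{dichotomy}) follows from Proposition~\ref{regular}.
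\end{proof}

\section{\bf Punctual partitions and the series $R_r$}
\label{sect_leg}

Suppose that $R_r$ satisfies the sector bound excluded by Theorem~\ref{main}. Take $L, k, n_0, H$ from Proposition~\ref{gap}. Adding the axis to a partition gives a punctual partition, so
\begin{equation} \label{axis}
\PP\big( |\pi| - \|\pi\| \ge n \big) \le q^n R_r(q)/(1-q) \le q^n L^{O(1)}.
\end{equation}
For $n=0$ this also shows that $R_r(q) \ge 1-q$.

The {\it clusters} of two lower sets $\pi, \pi'$ are the nearest-neighbor components of $\pi \triangle \pi'$. Each lies in $\pi \sm \pi'$ or in $\pi' \sm \pi$, and moving it to the other set gives two lower sets again.

\begin{lemma} \label{leg}
There is a coupling $\pi^* \subset \w\pi$ of $\PP$ and $\W\PP$ such that, with probability at least $\exp(-L^6)$, we have $\|\w\pi\| \ge n_0 + H/2$ and $|\pi^*| \le n_0 - H$.
\end{lemma}
\begin{proof}
Sample $(\w\pi, \pi')$ from $\W\PP \times \PP$. Let $\mathcal K$ be the cluster containing the points of the axis outside $\pi'$. The map $(\w\pi, \pi') \mapsto (\pi' \cup \mathcal K, \w\pi \sm \mathcal K)$ is a weight-preserving involution. So $\pi^* = \w\pi \sm \mathcal K$ has law $\PP$. In particular, $\W\PP$ dominates $\PP$. We shall find a cluster covering the face, and join it to the axis.

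{\bf (A)} {\it A large cluster.} For $x \in \Delta_k$, let $\cG_x$ be the set of pairs $(\pi,\pi')$ of lower sets such that $\|\pi\| \ge n_0+H/2$, $x \in \pi \sm \pi'$, and the cluster $\mathcal C$ of $x$ satisfies $|N(\mathcal C \cap \Delta_k)| \ge h_{k+1}/2$. This event is increasing in $\pi$ and decreasing in $\pi'$.

Sample $(\pi,\pi')$ from $\PP \times \PP$. Swap the clusters one at a time, in an order depending only on $\pi \triangle \pi'$. Each intermediate pair has the same law. With probability $1-o(1)$, there are at most $L^{r+1}$ clusters and all intermediate partitions satisfy (\ref{dichotomy}). With probability $1/4$, the first partition passes from empty to full at $k$. Then removing some cluster $\mathcal C \subset \pi \sm \pi'$ raises $\rho_k$ by at least $1-2\varepsilon$. This cluster has at least $h_k/(2r)$ points in $\Delta_k$. Using also (\ref{axis}), we find a point $x$ with
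$$(\W\PP \times \PP)(\cG_x) \ge (\PP \times \PP)(\cG_x) \ge 1/(10r).$$
In particular, $\PP(x \notin \pi) \ge 1/(10r)$.

{\bf (B)} {\it A path to the axis.} We construct a path of length $O(L^2)$ from $x$ to the axis, all of whose points $y$ satisfy
\begin{equation} \label{path}
\PP(y \notin \pi) \ge 1/(10r), \qquad \PP(y \in \pi) \ge \exp(-L^3).
\end{equation}

The second inequality holds whenever $|y| \le k+r$. Indeed, by (\ref{peierls}) and part (A) of the proof of Proposition~\ref{regular}, with probability at least $1/3$ the ideal is empty at $k$ and every hull has $b \le \sqrt L$. Each component of $T$ then has at most $L$ points on level $k+1$. Let $y' \in \Delta_{k+1}$, and let $u \in I$ lie $j \ge 1$ levels below $y'$. All points of level $k+1$ above $u$, including $u+je_1$, lie in the component of $y'$. So $j \le L$, and there are at most $L$ such $u$ for each $j$. Only $O(1)$ points below $y$ have level at least $k+1$. Thus Lemma~\ref{add} applies.

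Starting from $x$, move units from larger to smaller coordinates, passing through level $k+1$, until the coordinates differ by at most $1$. Then go up to $(z_0, \ldots, z_0)$, where $z_0 = \lceil k/r \rceil$. By Lemma~\ref{reflect}, (\ref{path}) holds on this part.

Write $[u,z] = (u, \ldots, u, z)$. For $z \ge z_0$, let $u(z)$ be the least $u \ge 0$ with $\PP([u,z] \notin \pi) \ge 1/(10r)$. This function is nonincreasing and at most $z_0$. It vanishes at $z = \lceil L^2 \rceil$ by (\ref{axis}). Continue along monotone lattice paths through
$$[z_0,z_0],\quad [u(z_0),z_0],\quad [u(z_0),z_0+1],\quad [u(z_0+1),z_0+1],\quad \ldots$$
until the axis is reached. The first inequality in (\ref{path}) is clear.

It suffices to check the second one at $y = [u,z+1]$ with $u = u(z) \ge 1$. Consider the $O(1)$ points $(y',z+1) \le y$ of $\N^r$ with $|y'| = (r-1)(u-1)-1$. Each is carried to $[u-1,z]$ by moving units from larger to smaller coordinates. By Lemma~\ref{reflect} and the minimality of $u$, each lies in $\pi$ with probability at least $1/2$. By FKG, they all do with probability bounded away from $0$. In that case only $O(z)$ points of $I$ lie below $y$, and Lemma~\ref{add} applies again.

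{\bf (C)} By FKG, with $\W\PP \times \PP$-probability at least $\exp(-O(L^5))$, the event $\cG_x$ holds and the path lies in $\w\pi \sm \pi'$. Then the cluster of $x$ is $\mathcal K$, so $\pi^*$ is full at $k$. The lemma follows from (\ref{dichotomy}) for $\pi^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We keep the assumption made at the start of this section. Let $F$ be the distribution function of a centered Gaussian with standard deviation $L^{10}$, and put
$$\Omega = \W\EE\, F(\|\w\pi\| - n_0) - \EE\, F(|\pi| - n_0).$$
Use the coupling of Lemma~\ref{leg}. Outside an event of probability $O(\exp(-L^{24}))$, the partition $\pi^*$ satisfies (\ref{dichotomy}), and $\|\w\pi\| \ge |\pi^*| - H/2$ by (\ref{axis}). The difference of the two values of $F$ is then at least $-\exp(-L^{24})$, since $H$ is of order $L^{r-1}$. On the event of Lemma~\ref{leg}, the difference is $1-o(1)$. Hence
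\begin{equation} \label{lower}
\Omega \ge \tfrac12 \exp(-L^6).
\end{equation}

On the other hand, Fourier inversion gives
$$\Omega = \int_{-\infty}^{\infty} \frac{\W\EE e^{i\theta\|\w\pi\|} - \EE e^{i\theta|\pi|}}{2\pi i\theta}\, e^{-i\theta n_0 - L^{20}\theta^2/2}\, d\theta.$$
The range $|\theta| \ge L^{-2}$ contributes $O(\exp(-L^{15}))$. The ratio of the two characteristic functions is $R_r(qe^{i\theta})/R_r(q)$. So the remaining range contributes $\EE\, J(|\pi| - n_0)$, where
$$J(n) = \int_{-L^{-2}}^{L^{-2}} \frac{R_r(qe^{i\theta}) - R_r(q)}{2\pi i\theta\, R_r(q)}\, e^{in\theta - L^{20}\theta^2/2}\, d\theta.$$
By the sector bound and $R_r(q) \ge 1-q$, the fraction is holomorphic and bounded by $L^{O(1)}$ for complex $|\theta| \le 2L^{-2}$. In particular, $|J(n)| \le L^{O(1)}$ for all real $n$.

If $|n| \ge H$, move the contour to ${\rm Im}\, \theta = {\rm sign}(n) L^{-2}/2$. The exponential is at most $\exp(-3L^{16}/8)$ on the vertical sides, and at most $\exp(L^{16}/8 - HL^{-2}/2)$ on the horizontal side. So $J(n) = O(\exp(-L^{15}))$. By Proposition~\ref{gap}, $\Omega = O(\exp(-L^{15}))$, which contradicts (\ref{lower}).

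Thus no sector bound holds. A function which is algebraic, or meromorphic at $1$, satisfies such a bound. This proves the theorem.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{four}]
Put $d = r-1$. Punctual partitions of $n$ are the lower sets of size $n$ among the monomials of the ideal $(z_1, \ldots, z_d) \subset \C[z_1, \ldots, z_r]$. Sort them by the number $j$ of generators which they contain. Then $\W P_r(n) = \sum_j \binom dj c_{j,n}$, where
$$c_{1,n} = P_2(n), \qquad c_{j,j} = 1, \qquad c_{j,j+1} = \binom{j+1}{2} + j, \qquad c_{2,4} = \binom 52 + 4.$$
In the last case one adds to $z_1, z_2$ either two of the five quadratic monomials, or one of the pairs $\{z_i^2, z_i^3\}$, $\{z_iz_r, z_iz_r^2\}$. So $\W P_r(1), \ldots, \W P_r(4)$ are
$$d, \qquad 2d + \binom d2, \qquad 3d + 5\binom d2 + \binom d3, \qquad 5d + 14\binom d2 + 9\binom d3 + \binom d4.$$
In the same way, $P_r(1), \ldots, P_r(4)$ are
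$$1, \qquad r, \qquad r + \binom r2, \qquad r + 3\binom r2 + \binom r3.$$
For $1 \le n \le 4$, the coefficient of $q^n$ in
$$\sum_n \W P_r(n)q^n - (1-q)^{1-d} \sum_n P_r(n)q^n$$
is a polynomial in $d$ of degree less than $n$, because the terms $d^n/n!$ cancel. By substitution, it vanishes at $d = 0, 1, 2$. So it is zero for $n \le 3$. For $n=4$ its value at $d=3$ is $66-67 = -1$, so it equals $-\binom d3$. Dividing by $\sum_n P_r(n)q^n$ proves the congruence. The cases $r = 2, 3$ of the conjecture are proved in \cite{LQ}.
\end{proof}

\end{document}
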